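\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\bX}{\partial_\infty X}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\hp}{Hopf}
\DeclareMathOperator{\dist}{dist}

\title[Harmonic maps with prescribed limit sets]{On harmonic maps from the complex plane\\ with prescribed limit sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a subset of $\partial_\infty\HH^3$ is the limit set of a proper harmonic map from $\C$ to $\HH^3$ if and only if it is compact, connected and has more than one point. The case of a quasicircle answers a question of Gupta and Sau. We also extend their existence theorem for twisted ideal polygons to curves with infinitely many ideal points, in any Hadamard manifold of curvature at most $-1$. The proofs rest on a distance estimate, with an absolute constant, between a harmonic map and the edges of a pleated plane.
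\end{abstract}

\maketitle

\section{Introduction}

A harmonic map from $\C$ to a negatively curved space is strongly constrained at infinity, because $\C$ carries no non-constant bounded subharmonic function. Han--Tam--Treibergs--Wan \cite{HTTW} showed that every ideal polygon in $\HH^2$ bounds the image of such a map. Our starting point is the following three-dimensional analogue from \cite{GS1}.

\begin{thm}[Gupta--Sau]\label{gs}
Every twisted ideal polygon in $\HH^3$ with $n\geq 3$ vertices is the asymptotic limit of a harmonic map $\C\to\HH^3$ whose Hopf differential is a polynomial of degree $n-2$.
\end{thm}

Gupta and Sau ask whether the polygon can be replaced by an arbitrary quasicircle in $\partial_\infty\HH^3$. For a round circle this follows from the harmonic diffeomorphism $\C\to\HH^2$ of Collin--Rosenberg \cite{CR}, which G\'alvez--Rosenberg \cite{GR} extended to surfaces of curvature at most $-1$. Images in $\HH^2$ for certain transcendental Hopf differentials are studied in \cite{ATW}. The later existence theorems of \cite{GS2} (equivariant maps to $\HH^3$) and \cite{LLX} (punctured surfaces mapping to $\HH^2$) concern Hopf differentials with poles of finite order. We are not aware of an earlier answer for any quasicircle other than a round one.

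\medskip

Throughout, $X$ is a complete simply connected Riemannian manifold of dimension at least two, with sectional curvature at most $-1$. No lower curvature bound is assumed. The \emph{limit set} $\Lim(u)$ of a map $u:\C\to X$ is the set of all limits in $\overline X=X\cup\bX$ of sequences $u(z_k)$ with $z_k\to\infty$. Thus $u$ is proper exactly when $\Lim(u)\subset\bX$, and it is asymptotic to $P$ in the sense of \cite{GS1} when $\Lim(u)\subset P$.

An \emph{ideal curve} in $X$ is given by a closed set $E\subset S^1$ and a continuous, locally injective map $f:E\to\bX$. We require that $f$ take at least three values, and that it take different values at the two ends of each \emph{gap}, that is, of each component of $S^1\setminus E$. The \emph{trace} of the ideal curve is the union of $f(E)$ and the geodesics from $f(a)$ to $f(b)$, over all gaps $(a,b)$. For $X=\HH^3$ and $E$ finite these are exactly the twisted ideal polygons. For $E=S^1$ they include all Jordan curves in $\bX$. We prove:

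\begin{thm}\label{curves}
The trace of any ideal curve $(E,f)$ in $X$ is the limit set of a harmonic map $u:\C\to X$. If $E$ has $n<\infty$ points, $u$ can be chosen with a polynomial Hopf differential of degree $n-2$.
\end{thm}

This contains Theorem \ref{gs} and answers the question of Gupta and Sau affirmatively. For a loop at infinity one can even prescribe the parametrization, with no injectivity assumption:

\begin{thm}\label{loops}
For every non-constant continuous map $f:S^1\to\bX$ there are a harmonic map $u:\C\to X$ and a homeomorphism $\Psi$ from the unit disc $\D$ to $\C$ such that $u\circ\Psi$ extends continuously to $\overline\D$ with boundary values $f$.
\end{thm}

In $\HH^3$ we determine all limit sets of proper harmonic maps. A \emph{continuum} will mean a compact connected metrizable space with more than one point.

\begin{thm}\label{continua}
\leavevmode
\begin{itemize}
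\item[(a)] A set $\Lambda\subset\partial_\infty\HH^3$ is the limit set of a proper harmonic map $\C\to\HH^3$ if and only if it is a continuum.
\item[(b)] A continuum in $\bX$ that is locally connected, or homeomorphic to a subset of $S^2$, is the limit set of a proper harmonic map $\C\to X$.
\item[(c)] Some continuum in $\partial_\infty\HH^4$ is not the limit set of any harmonic map $\C\to\HH^4$.
\end{itemize}
\end{thm}

All the existence statements above will be deduced from the next result. In it, a \emph{pleating} is a finite or infinite family of ideal triangles in $X$ glued along their sides in the pattern of a tree, as in a pleated plane. The related terms are explained in Definition \ref{pleating}.

\begin{thm}\label{main}
There is an absolute constant $M$ with the following property. Let $\T$ be a pleating in $X$, and let $\Theta:[0,\infty)\to[1,\infty)$ satisfy $\Theta(s)/s^N\to\infty$ as $s\to\infty$, for every $N$. Then there is a harmonic map $u:\C\to X$ such that:
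\begin{itemize}
\item[(i)] $u(\C)$ is within Hausdorff distance $M$ of the skeleton of $\T$;
\item[(ii)] $|du(z)|^2\leq C\,\Theta(|z|)$ for some constant $C$ and all $z\in\C$;
\item[(iii)] if $\T$ is null, then $\Lim(u)$ is the frontier of $\T$;
\item[(iv)] if $\T$ has $k<\infty$ triangles, then $\hp(u)$ is a polynomial of degree $k$.
\end{itemize}
\end{thm}

By (ii), the energy density of all our maps can be made to grow no faster than any given superpolynomial rate. In particular their Hopf differentials can be taken of order zero. This is optimal for proper maps to $\HH^3$. Indeed, polynomial growth forces a polynomial Hopf differential. If this vanishes, the map is constant by the Ahlfors--Schwarz lemma. If it does not, Minsky's estimates give a divergent vertical ray whose image has finite length (see \cite{Min} and \cite[\S2.3]{GS1}).

\medskip

We use Dirichlet problems in place of the heat flow of \cite{GS1}, and the proofs of Theorems \ref{curves}--\ref{main} do not depend on that paper. From $\T$ we build a flat surface $S$ out of horizontal strips, and a model map $v:S\to X$ that collapses each strip onto a geodesic. This is modelled on Minsky's description of harmonic maps with large Hopf differential (\cite{Min}, see also \cite{OSWW}), and on the familiar correspondence between strips and triangulations (see \cite{BS}). We keep $S$ parabolic by adding the triangles successively and very far out, in the spirit of \cite{CR}.

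The main step is to bound the distance from $v$ to the solutions of the Dirichlet problems, independently of $\T$. Bounding the distance to a comparison map is the strategy of Markovi\'c \cite{Mar}, Benoist--Hulin \cite{BH}, Sidler--Wenger \cite{SW} and Riestenberg--Smillie \cite{RS}, and our Lemmas \ref{grad} and \ref{near} adapt ideas from these works, especially the last. However, the stability criterion of \cite{RS} can only hold on a domain with a spectral gap, which a parabolic surface does not have. Here an estimate of that kind is used only near the singular points of $S$, and a bounded barrier carries it to the rest of the surface. We do not address injectivity of the maps, or the prescription of principal parts.

\section{Preliminaries}

This section collects the facts about $X$ and about harmonic maps that are used later.

\subsection{Ideal triangles and pleatings}

The space $X$ is CAT($-1$), and we refer to \cite{BrH} for the following properties. The Gromov product $(x|y)_o=\frac12\big(d(x,o)+d(y,o)-d(x,y)\big)$ satisfies
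\begin{equation}\label{hyp}
(x|z)_o\geq\min\{(x|y)_o,(y|z)_o\}-\delta_0
\end{equation}
for an absolute constant $\delta_0$. Two distinct ideal points are joined by a unique geodesic. If both ends of a sequence of geodesics converge to $\xi\in\bX$, then so does any sequence of points at bounded distance from these geodesics. We fix a metric on $\bX$ inducing its topology.

\begin{lem}\label{tri}
Let $\xi_1,\xi_2,\xi_3\in\bX$ be distinct. There are unit speed geodesics $\gamma_j$ from $\xi_j$ to $\xi_{j+1}$ (indices mod $3$) such that
\[ d(\gamma_j(t),\gamma_{j+1}(-t))\leq e^{-t}\qquad\text{for all }t\geq0.\]
\end{lem}

\begin{proof}
In $\HH^2$, take the origins at the contact points of the inscribed circle. For the triangle with vertices $0,1,\infty$ the inequality then reads $d(ie^t,1+ie^t)\leq e^{-t}$, which is clear.

In general, take compact triangles with vertices tending to the $\xi_j$. On each side, put the origin at the point corresponding to the contact point in the comparison triangle in $\HH^2$. The three origins are at bounded mutual distance. They stay in a compact set, since otherwise they would accumulate at an ideal point that is an end of all three limiting geodesics. Along a subsequence, therefore, the parametrized sides converge, and the comparison triangles converge to an ideal triangle. The CAT($-1$) inequality passes to the limit.
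\end{proof}

\begin{defn}[Pleating]\label{pleating}
A triangulated disc is an oriented complex obtained from one triangle by attaching finitely or countably many further triangles, one at a time, each along a single free edge. An edge lying in only one triangle is a boundary edge. A pleating $\T$ in $X$ is a triangulated disc whose vertices are labelled by points of $\bX$, with different labels at the two ends of each edge. Each edge then determines a geodesic in $X$.

The skeleton of $\T$ is the union of all these geodesics. The frontier of $\T$ is the union of the closure of the set of labels and the geodesics of the boundary edges. We call $\T$ null if, for each $\epsilon>0$, only finitely many triangles have a label set of diameter at least $\epsilon$.
\end{defn}

\noindent\textit{Remark.} In $\HH^n$, filling in the ideal triangles gives a pleated plane, which lies within distance $1$ of the skeleton.

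\subsection{Harmonic maps}

The Hopf differential $\hp(u)=\langle u_z,u_z\rangle\,dz^2$ of a harmonic map from a Riemann surface to $X$ is holomorphic. We use the following classical facts (see \cite{SY}, and \cite{Ham} for (H3)).
\begin{itemize}
\item[(H1)] If $u,u'$ are harmonic and $F:X\to\R$ is convex, then $F\circ u$ and $d(u,u')$ are subharmonic.
\item[(H2)] For a harmonic map $u$ on a plane domain, $|du|^2$ is subharmonic and $\Delta\, d(u,o)^2\geq2|du|^2$ for each $o\in X$.
\item[(H3)] A smooth map from the boundary of a compact bordered Riemann surface to $X$ has a harmonic extension, continuous up to the boundary.
\end{itemize}

\begin{lem}\label{grad}
There is an absolute constant $A$ such that, if $u:\D\to X$ is harmonic and $d(u,o)\leq R$, then for $|\zeta|,|\zeta_0|\leq\frac12$ both $|du(\zeta)|^2$ and $d(u(\zeta),u(\zeta_0))^2$ are at most $A\big(R^2-d(u(\zeta_0),o)^2\big)$.
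\end{lem}

\begin{proof}
The function $F=R^2-d(u,o)^2$ is non-negative and $-\Delta F\geq2|du|^2$. Hence $F(\zeta_0)\geq2\int_\D G(\zeta_0,\cdot)|du|^2$, where $G$ is the Green function of $\D$. On $\{|\zeta|\leq\frac34\}$ the function $G(\zeta_0,\cdot)$ has an absolute positive lower bound. The mean value inequality for $|du|^2$ on discs of radius $\frac14$ gives the first estimate. The second follows by integrating along a segment.
\end{proof}

By this lemma and elliptic regularity, a locally uniformly bounded sequence of harmonic maps has a subsequence that converges, smoothly on compact sets, to a harmonic map.

\begin{lem}\label{liou}
Let $\gamma$ be a unit speed geodesic and $U:\C\to X$ a harmonic map such that $d(U(x+iy),\gamma(x))$ is bounded. Then $U(x+iy)=\gamma(x+b)$ for some $b\in\R$.
\end{lem}

\begin{proof}
The function $F=d(\cdot,\gamma(\R))^2$ is smooth and convex. Its Hessian is positive definite off $\gamma(\R)$, since the curvature is negative. Now $F\circ U$ is bounded and subharmonic, hence constant. If the constant were positive, then $0=\Delta(F\circ U)=\operatorname{tr}\nabla^2F(dU,dU)$ would force $dU=0$, whereas $U$ is unbounded. So $U=\gamma\circ g$ for a harmonic function $g$. As $g-x$ is bounded, it is constant.
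\end{proof}

\section{Proof of Theorem \ref{main}}

In \S3.1 we construct the surface $S$ and the map $v$, which depend on a choice of heights. In \S3.2 we choose the heights so that $S$ is conformally $\C$. The distance estimate is proved in \S3.3, and in \S3.4 we pass to the limit.

\subsection{Construction of the model map}

\subsubsection{Defining the domain}
Let $L>20$ be the absolute constant fixed in \S3.3.1. Give each interior edge $e$ of $\T$ a finite \emph{height} $h_e\geq4L$, and put $h_e=\infty$ for each boundary edge.

Let $T$ be a triangle with sides $e_1,e_2,e_3$ in cyclic order, and parametrize the corresponding geodesics $\gamma_{T,e_j}$ as in Lemma \ref{tri}. Take three strips (half-planes, in the case of boundary edges)
\[ \Sigma_{T,e_j}=\{w=x+iy\in\C:0\leq y\leq h_{e_j}\},\]
and identify $t\in\Sigma_{T,e_j}$ with $-t\in\Sigma_{T,e_{j+1}}$ for all $t\geq0$. The resulting \emph{piece} $S_T$ has one cone point $p_T$, of angle $3\pi$. We call the three seams its \emph{critical rays}.

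If $e$ is common to $T$ and $T'$, there is $s_e\in\R$ with $\gamma_{T,e}(x)=\gamma_{T',e}(s_e-x)$ for all $x$. Identify $x+ih_e\in\Sigma_{T,e}$ with $s_e-x+ih_e\in\Sigma_{T',e}$.

All the gluing maps have the form $w\mapsto\text{const}-w$, and the pieces are arranged in a tree. We thus obtain a simply connected Riemann surface $S$ with a holomorphic quadratic differential $q=dw^2$. Its zeros are the points $p_T$, and they are simple. Distances and balls in $S$ refer to the flat metric $|q|$. Distinct boundary lines of a piece are at least $8L$ apart, so a bounded set meets finitely many pieces, and $S$ is complete. We write $r(z)$ for the distance from $z$ to the set of zeros.

\subsubsection{Defining the map}
Define $v:S\to X$ by
\[ v(x+iy)=\gamma_{T,e}(x)\qquad\text{on }\Sigma_{T,e}.\]
This is consistent along the lines $y=h_e$. At a point of a critical ray we take any one of the competing values. The image of $v$ is the skeleton of $\T$. Off the critical rays $v$ is harmonic and locally $1$-Lipschitz.

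On $S_T$ consider the $1$-Lipschitz function $t=|x|$. Its zero set cuts $S_T$ into three \emph{sectors}, one around each critical ray. In the $j$-th sector, $v$ equals $\gamma_{T,e_j}(t)$ or $\gamma_{T,e_{j+1}}(-t)$, and these points are within $e^{-t}\leq 1$ of each other. Hence $d(v(z),v(z'))$ is within $2$ of $|t(z)-t(z')|$ if $z,z'$ lie in the same sector, and within $2$ of $t(z)+t(z')$ otherwise. With $o=v(p_T)$ we also have
\begin{equation}\label{tripod}
|d(v(z),o)-t(z)|\leq1,\quad\text{and so}\quad(v(z)|v(z'))_o\leq2\ \text{ for $z,z'$ in different sectors.}
\end{equation}
A path of length at most $1$ either misses the critical rays or stays in one piece. Therefore
\begin{equation}\label{coarse}
d(v(z),v(z'))\leq3\qquad\text{whenever }\dist(z,z')\leq1.
\end{equation}

\subsection{Choice of the heights}

\begin{lem}\label{finite}
If $\T$ has $k<\infty$ triangles, then $S$ is conformally $\C$, and $q$ is a polynomial differential of degree $k$.
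\end{lem}

\begin{proof}
After a conformal smoothing at the cone points, $S$ is complete and has finite total curvature. By Huber's theorem \cite{Hub} it is a compact Riemann surface with punctures, hence it is $\C$. Write $q=Q(z)e^{2g(z)}dz^2$, with $Q$ a polynomial of degree $k$ and $g$ entire. By completeness, $\int|z^ke^{g}||dz|=\infty$ along every divergent path. A zero-free holomorphic function near $\infty$ with this property has at most a pole there \cite[Lemma 9.6]{Oss}. So $g$ is constant.
\end{proof}

\begin{prop}\label{heights}
The heights can be chosen so that there is a conformal identification $S\cong\C$ in which the flat distance from $0$ to any point of $\{|z|\leq s+1\}$ is at most $C\,\Theta(s)^{1/2}$, with $C$ independent of $s\geq0$.
\end{prop}

\begin{proof}
By Lemma \ref{finite} we may assume that $\T$ is infinite. List its triangles $T_1,T_2,\dots$ in order of attachment, and choose $\epsilon_k>0$ such that
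\[ \epsilon_k(2+s)^{k+3}\leq2^{-k}\Theta(s)\qquad\text{for all }s\geq0.\]
Let $z_*$ be the point $w=i$ in one of the strips of $T_1$.

Suppose that heights have been chosen for the interior edges of $T_1\cup\dots\cup T_k$, and let $S_k$ be the surface of this finite pleating. Let $\phi_k:S_k\to\C$ be the conformal isomorphism with $\phi_k=0$ and $d\phi_k/dw=1$ at $z_*$. It carries $q$ to $q_k(z)dz^2$, where $q_k$ is a polynomial of degree $k$. Choose $R_k\geq k$ so large that the interior of $K_k=\{|\phi_k|\leq R_k\}$ contains the closed ball of radius $k$ about $z_*$. If $k>1$, we also require it to contain $K_{k-1}$, which lies in $S_k$ by the previous step.

Let $T_{k+1}$ be attached along $e$, and give $e$ the height $h$. The complement in $S_k$ of the part $\{y\geq h\}$ of the half-plane of $e$ is then also an open subset of $S_{k+1}$. Thus $F_h=\phi_{k+1}\circ\phi_k^{-1}$ is univalent on a disc about $0$ whose radius tends to infinity with $h$, and $F_h(0)=0$, $F_h'(0)=1$. By the Koebe distortion theorem, $F_h$ tends to the identity locally uniformly as $h\to\infty$. Since $q_k=(q_{k+1}\circ F_h)(F_h')^2$, it follows that $q_{k+1}\to q_k$ locally uniformly. The degrees are bounded, so the coefficients converge. We can therefore fix $h\geq4L$ such that $K_k\subset S_{k+1}$ and
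\[ |\phi_{k+1}-\phi_k|\leq2^{-k}\ \text{ on }K_k,\qquad |q_{k+1}(z)-q_k(z)|\leq\epsilon_k(1+|z|)^{k+1}\ \text{ on }\C.\]

This defines all the heights. The sets $K_k$ lie in the resulting surface $S$ and exhaust it. The maps $\phi_k$ converge locally uniformly to a holomorphic map $\phi:S\to\C$ with $d\phi/dw=1$ at $z_*$, and $\phi$ is injective by Hurwitz's theorem. As $|\phi-\phi_k|\leq1$ on $K_k$, Rouch\'e's theorem shows that $\phi(S)$ contains $\{|z|<R_k-1\}$. Hence $\phi$ is an isomorphism. It carries $q$ to $q_\infty(z)dz^2$, where $q_\infty=\lim q_k$. For $|z|\leq s+1$ we have
\[ (2+s)^2|q_\infty(z)|\leq(2+s)^2|q_1(z)|+\sum_{k\geq1}\epsilon_k(2+s)^{k+3}\leq C^2\,\Theta(s).\]
Integrating $|q_\infty|^{1/2}$ along a radius gives the distance bound.
\end{proof}

\subsection{Estimates for the Dirichlet problem}

\subsubsection{Near a zero}
Let $p=p_T$. The ball $B(p,L)$ is uniformized by a coordinate $\zeta\in\D$ with $|\zeta|=(\dist(\cdot,p)/L)^{2/3}$. Define $\sigma$ on $\partial B(p,L)$ to be $t$ in one sector and $-t$ in the other two. As a function of $\zeta$, the ratio $\sigma/L$ does not depend on $L$, and its mean is $\frac{1-2}{3}\cdot\frac2\pi<-\frac15$. Put $c=5+4\delta_0$. We fix the absolute constant $L$ so large that
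\begin{equation}\label{L}
L/5>c+23,\quad\text{and the harmonic extension of $\sigma$ is at most $-L/5$ on }\overline B(p,20).
\end{equation}

The next lemma uses the fact that, seen from a distant point of $X$, at least two of the three cusps of an ideal triangle lead away from that point.

\begin{lem}\label{near}
There is an absolute constant $M\geq23$ with the following property. If $m\geq M$, and $u:B(p,3L)\to X$ is harmonic with $d(u,v)\leq m$, then $d(u,v)\leq m-2$ on $\overline B(p,20)$.
\end{lem}

\begin{proof}
Suppose that $d(u(z_0),v(z_0))>m-2$ for some $z_0\in\overline B(p,20)$. Put $a=u(z_0)$ and $o=v(p)$. By \eqref{tripod},
\[ d(a,o)>m-23,\qquad d(u,o)\leq m+3L+1\ \text{ on }B(p,3L).\]
Since $3^{-2/3}<\frac12$, Lemma \ref{grad} applied on $B(p,3L)$ gives
\[ d(u(z),a)^2\leq A(3L+24)(2m+3L-22)\qquad\text{for }z\in\overline B(p,L).\]
The right side is linear in $m$. So if $M$ is a sufficiently large absolute constant, then
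\begin{equation}\label{far}
(u(z)|a)_o\geq d(a,o)-d(u(z),a)>2+2\delta_0\qquad\text{for }z\in\overline B(p,L).
\end{equation}

By \eqref{hyp} and \eqref{tripod}, at most one sector contains a point $z$ with $(a|v(z))_o>2+\delta_0$. Choose two sectors containing no such point, and let $z\in\partial B(p,L)$ lie in one of them. Then
\[ \min\{(a|u(z))_o,\,(u(z)|v(z))_o\}\leq(a|v(z))_o+\delta_0\leq2+2\delta_0,\]
so \eqref{far} forces $(u(z)|v(z))_o\leq2+2\delta_0$. Therefore
\[ d(u(z),o)=d(u(z),v(z))-d(v(z),o)+2(u(z)|v(z))_o\leq m-t(z)+c.\]
In the third sector the triangle inequality gives $d(u(z),o)\leq m+t(z)+1$. Thus $d(u,o)\leq m+c+\sigma$ on $\partial B(p,L)$, where $\sigma=t$ in the third sector. As $d(u,o)$ is subharmonic, \eqref{L} yields $d(a,o)\leq m+c-L/5<m-23$, a contradiction.
\end{proof}

\subsubsection{Away from the zeros}
Our barrier is the function $\psi=\min\{1,1/r\}$. Its gain in the mean value inequality decays polynomially in $r$, while the jumps of $v$ decay exponentially.

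\begin{lem}\label{away}
Suppose that $r_0=r(z_0)>20$, and let $B$ be the Euclidean disc $\overline B(z_0,1)$. Then:
\begin{itemize}
\item[(i)] there is a harmonic map $v_0:B\to X$ with $d(v,v_0)\leq e^{2-r_0}$;
\item[(ii)] the mean of $\psi$ on $\partial B$ is at least $\psi(z_0)+\frac14(r_0+1)^{-3}$.
\end{itemize}
\end{lem}

\begin{proof}
(i) If $B$ misses the critical rays, take $v_0=v$. Otherwise $B$ lies in the $j$-th sector of some piece $S_T$. On $B$, the function $t$ is the real part of a flat coordinate and $t\geq r_0-2$. Take $v_0=\gamma_{T,e_j}\circ t$ and apply Lemma \ref{tri}.

(ii) The exponential map at $z_0$ is a local isometry on the Euclidean disc $\{|w|<r_0\}$. It extends to a $1$-Lipschitz map of the closed disc, which sends some boundary point $w_1$ to a zero of $q$. Hence $\psi\geq|w-w_1|^{-1}$ on $B$, with equality at the centre. Finally, $\Delta|w-w_1|^{-1}=|w-w_1|^{-3}\geq(r_0+1)^{-3}$ on $B$, which gives the claim.
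\end{proof}

\subsubsection{The distance bound}

\begin{prop}\label{bound}
Let $\Omega\subset S$ be a compact subsurface whose boundary is smooth and misses every ball $B(p_T,3L)$. Let $u:\Omega\to X$ be continuous, harmonic in the interior, and such that $d(u,v)\leq6$ on $\partial\Omega$. Then $d(u,v)\leq M$ on $\Omega$.
\end{prop}

\begin{proof}
Put $F=d(u,v)+\psi$ and $m=\sup_\Omega F$, which is finite by \eqref{coarse}. Suppose that $m>M$. Let $z_0\in\Omega$ and $r_0=r(z_0)$.

If $r_0\leq20$, the ball of radius $3L$ about the nearest zero lies in $\Omega$. Lemma \ref{near} then gives $F(z_0)\leq m-1$.

If $r_0>20$, take $B$ and $v_0$ from Lemma \ref{away}, and put $\epsilon=e^{2-r_0}$. Define $g=\max\{d(u,v_0),7\}$ on $B\cap\Omega$ and $g=7$ on $B\setminus\Omega$. Since $d(u,v_0)\leq6+\epsilon<7$ on $B\cap\partial\Omega$, the function $g$ is continuous and subharmonic. Moreover $g\leq m+\epsilon-\psi$ on all of $B$, because $7\leq m-1$. The mean value inequality and Lemma \ref{away}(ii) give
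\[ F(z_0)\leq g(z_0)+\epsilon+\psi(z_0)\leq m+2e^{2-r_0}-\tfrac14(r_0+1)^{-3}\leq m-\tfrac18(r_0+1)^{-3},\]
where the last step uses $r_0>20$.

As $r$ is bounded on $\Omega$, the two cases show that $\sup_\Omega F<m$, which is absurd.
\end{proof}

\subsection{Convergence and asymptotics}\label{conv}

Fix the heights as in Proposition \ref{heights}, and identify $S$ with $\C$. The balls $\overline B(p_T,3L)$ are disjoint and form a locally finite family. So $S$ has an exhaustion by subsurfaces $\Omega_j$ as in Proposition \ref{bound}: take regular sublevel sets of a smooth proper function $S\to[0,\infty)$ that is constant on each ball.

Divide $\partial\Omega_j$ into arcs of length at most $1$. Map each arc onto the geodesic segment joining the values of $v$ at its ends, by a smooth map that is constant near the ends. By \eqref{coarse} this boundary map is within $6$ of $v$. By Proposition \ref{bound}, its harmonic extension $u_j$ satisfies $d(u_j,v)\leq M$. A subsequence therefore converges to a harmonic map $u:\C\to X$ with
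\begin{equation}\label{uv}
d(u,v)\leq M\qquad\text{on }\C.
\end{equation}
This proves (i). By \eqref{uv}, \eqref{coarse} and Proposition \ref{heights}, we have $d(u(z'),u(0))\leq C'\Theta(|z|)^{1/2}$ whenever $|z'-z|\leq1$. Lemma \ref{grad} then gives (ii).

\medskip

To prove (iii), assume that $\T$ is null and let $z_n\to\infty$. After passing to a subsequence, we are in one of three cases.

(A) The $z_n$ lie in pairwise distinct pieces $S_{T_n}$. Since $\T$ is null, we may assume that the three labels of $T_n$ converge to a single point $\xi$. The point $v(z_n)$ lies on a geodesic joining two of them, so $u(z_n)\to\xi$ by \eqref{uv}.

(B) The $z_n=x_n+iy_n$ lie in one strip $\Sigma_{T,e}$, and $x_n\to\pm\infty$. Then $u(z_n)$ converges to the label $\gamma_{T,e}(\pm\infty)$.

(C) The $z_n$ lie in one strip $\Sigma_{T,e}$, the $x_n$ converge, and $y_n\to\infty$. Then $e$ is a boundary edge. The maps $w\mapsto u(w+iy_n)$ are defined on half-planes exhausting the $w$-plane, and they are within $M$ of $\gamma_{T,e}(\operatorname{Re}w)$. By Lemma \ref{liou}, along a subsequence,
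\begin{equation}\label{side}
u(w+iy_n)\longrightarrow\gamma_{T,e}(\operatorname{Re}w+b)
\end{equation}
smoothly on compact sets, for some $b\in\R$. So $u(z_n)$ converges to a point on the geodesic of $e$.

Thus $\Lim(u)$ is contained in the frontier. Conversely, $\Lim(u)$ is closed, it contains every label by (B), and it contains the whole geodesic of every boundary edge by \eqref{side}. This proves (iii).

\medskip

Finally, let $\T$ have $k<\infty$ triangles, so that $q$ is a polynomial of degree $k$. Outside a compact set, each flat unit ball is a Euclidean disc, and $u$ maps it into a ball of radius $M+3$. By Lemma \ref{grad}, $\hp(u)/q$ is bounded near $\infty$. Hence $\hp(u)$ is a polynomial of degree at most $k$. By \eqref{side}, $\hp(u)/q\to\frac14$ along a divergent sequence, so the degree is exactly $k$. This proves (iv), and Theorem \ref{main}. \qed

\section{Prescribing the limit set}

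The existence statements of Theorems \ref{curves}--\ref{continua} now reduce to finding suitable null pleatings. We construct these first, and end with the two obstructions in Theorem \ref{continua}.

\subsection{Ideal curves}

\begin{lem}\label{ear}
Label the vertices of a finite polygon so that at least three labels occur and adjacent labels differ. Then the polygon has a triangulation by diagonals in which every edge has two different labels.
\end{lem}

\begin{proof}
If some label occurs only once, draw all the diagonals from that vertex. Otherwise every label occurs at least twice. Some vertex has differently labelled neighbours, for if not the labels would alternate between two values. Cut off this vertex. All the labels still occur in the remaining polygon, and we conclude by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{curves}]
By compactness there is $\eta>0$ such that $f$ is injective on the part of $E$ in any closed arc of length at most $\eta$. Cut $S^1$ into such arcs, take the extreme points of $E$ in each, and add three points of $E$ with distinct images. Each arc between consecutive chosen points is a gap or has length at most $\eta$. Label the chosen points by $f$, and triangulate the polygon they span by Lemma \ref{ear}.

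Now repeat the following step. For each boundary edge subtending an open arc $I$ that meets $E$, attach a triangle whose new vertex is a point of $E\cap I$ nearest to the midpoint of $I$, labelled by $f$. By the choice of $\eta$, the union of all these triangles is a pleating $\T$.

We claim that the lengths tend to zero along any infinite chain $I_1\supset I_2\supset\cdots$ of successively subdivided arcs. If not, their closures decrease to an arc $J$ of positive length with ends in $E$. The point $c_n$ subdividing $I_n$ is an end of $I_{n+1}$. So the $c_n$ approach the ends of $J$, while the midpoints of the $I_n$ approach the midpoint of $J$. By the choice of $c_n$, the interior of $J$ misses $E$, and hence $c_n$ is an end of $J$ for all large $n$. This is impossible, since the $c_n$ are distinct.

By K\"onig's lemma, only finitely many of the arcs exceed any given positive length. As $f$ is uniformly continuous, $\T$ is null. The claim also shows that the vertices are dense in $E$, and that the boundary edges subtend exactly the gaps. So the frontier of $\T$ is the trace of $(E,f)$. If $E$ has $n$ points, then $\T$ has $n-2$ triangles. Now apply Theorem \ref{main}.
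\end{proof}

\subsection{Boundary values}

\begin{proof}[Proof of Theorem \ref{loops}]
Assume first that $f$ is not constant on any arc, so that it takes infinitely many values on each arc. Start with a triangle inscribed in $S^1$ whose vertices have distinct images. To each free edge attach a triangle whose new vertex lies in the middle third of the subtended arc, with image different from the images of both ends. Continue indefinitely. Labelling by $f$ gives a null pleating without boundary edges. Let $S\cong\C$ and $u$ be as in \S\ref{conv}.

The inscribed Euclidean triangles, with vertices removed, form a locally finite tiling of $\D$, and their diameters tend to zero. Each piece $S_T$, with its three ends added, is a closed disc bounded by the three lines $y=h_e$. Choose a homeomorphism from each edge $e$ to the corresponding line, such that the initial vertex of $e$ in $T$ corresponds to $x=-\infty$ in $\Sigma_{T,e}$. Extending over the triangles gives a homeomorphism $\Psi:\D\to S$.

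Let $\zeta_n\in\D$ converge to $\zeta\in S^1$. Every subsequence has a further subsequence lying in pairwise distinct triangles, or in a single triangle. In the first case the vertices of these triangles tend to $\zeta$. In the second case $\zeta$ is a vertex. By (A) and (B) of \S\ref{conv} respectively, $u(\Psi(\zeta_n))\to f(\zeta)$.

For general $f$, collapse the maximal arcs on which it is constant. This gives $f=f_1\circ\mu$, where $f_1$ is not constant on any arc and $\mu:S^1\to S^1$ has degree one and a non-decreasing lift $\tilde\mu$. The map $se^{i\theta}\mapsto se^{i((1-s)\theta+s\tilde\mu(\theta))}$ extends $\mu$ continuously to $\overline\D$, and is a homeomorphism of $\D$. Precompose the homeomorphism obtained for $f_1$ with this map.
\end{proof}

\subsection{Continua}

A continuum need not contain any arc, so we replace loops by the following notion.

\begin{defn}[Filling]
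Let $\Lambda$ be a continuum with a metric. A $(\delta,\epsilon)$-filling of a pair $x,y\in\Lambda$ is a finite triangulated disc with vertices labelled by points of $\Lambda$, repetitions allowed, such that:
\begin{itemize}
\item one boundary edge, the base, has the labels $x,y$;
\item the labels of every other boundary edge are less than $\epsilon$ apart;
\item the label set of each triangle has diameter less than $\delta$.
\end{itemize}
We call $\Lambda$ fillable if for every $\delta>0$ there is $\eta(\delta)>0$ such that every pair at distance less than $\eta(\delta)$ has a $(\delta,\epsilon)$-filling for every $\epsilon>0$.
\end{defn}

By compactness, fillability does not depend on the choice of metric.

\begin{lem}\label{fill}
A fillable continuum $\Lambda\subset\bX$ is the frontier of a null pleating.
\end{lem}

\begin{proof}
Put $\eta_k=\min\{1/k,\eta(1/k)\}$. We construct finite pleatings $\T_1\subset\T_2\subset\cdots$ with labels in $\Lambda$ and two properties: the labels of each boundary edge of $\T_k$ are less than $\eta_k$ apart, and every point of $\Lambda$ is less than $\eta_k$ from a label of $\T_k$. These are open conditions, and $\Lambda$ has no isolated points. So at each stage we may first allow repeated labels, and then move the new labels slightly within $\Lambda$ to make all labels distinct.

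Since $\Lambda$ is connected, there is a closed chain with steps less than $\eta_1$ through any given finite subset. Triangulating such a chain gives $\T_1$.

Given $\T_k$, take a finite $\frac12\eta_{k+1}$-dense subset of $\Lambda$. Each of its points $x'$ is less than $\eta_k$ from the label $x$ of some vertex. This vertex lies on a boundary edge, with labels $x,y$ say. Attach to that edge a triangle labelled $x,x,y$, and to the new edge labelled $x,x$ attach a triangle labelled $x,x',x$. After doing this for each $x'$ in turn, the labels of every boundary edge are still less than $\eta_k$ apart. Attach a $(1/k,\eta_{k+1})$-filling to every boundary edge, and perturb the new labels, to obtain $\T_{k+1}$. All the new triangles have label sets of diameter less than $1/k$.

The union of the $\T_k$ is null, has no boundary edges, and has labels dense in $\Lambda$.
\end{proof}

\begin{lem}\label{planar}
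A continuum $\Lambda$ that is locally connected, or embeds in $S^2$, is fillable.
\end{lem}

\begin{proof}
If $\Lambda$ is locally connected, any two sufficiently close points lie in a connected subset of diameter less than $\delta$. Join them in this subset by a chain with steps less than $\epsilon$, and triangulate it arbitrarily. This covers $\Lambda=S^2$, so it remains to treat $\Lambda\subset\C$, with the Euclidean metric.

Fix $\delta>0$. The points of $\widehat\C=\C\cup\{\infty\}$ at distance at least $\delta$ from $\Lambda$, including $\infty$, form a compact set. It meets finitely many components of $\widehat\C\setminus\Lambda$. Enlarge it to a compact set $K\subset\widehat\C\setminus\Lambda$ whose intersection with each component is connected or empty. Let $\eta=\min\{\delta,\dist(K,\Lambda)\}$. We shall find an $(18\delta,\epsilon)$-filling of $x,y\in\Lambda$ whenever $|x-y|<\eta$ and $0<\epsilon<\delta$.

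\smallskip
\emph{Step 1: reduction to a crosscut.} If $|x-y|<\epsilon$, one triangle labelled $x,x,y$ suffices. Otherwise choose points $x=x_0,\dots,x_n=y$ of $\Lambda$ in order along $[x,y]$, such that consecutive ones are less than $\epsilon$ apart or bound an open segment missing $\Lambda$. If $n\geq2$, triangulate the abstract polygon $x_0\dots x_n$ arbitrarily. It then suffices to fill each pair $x_j,x_{j+1}$. So we may assume that the open segment $I=(x,y)$ lies in a component $V$ of $\widehat\C\setminus\Lambda$.

\smallskip
\emph{Step 2: a thin polygon.} Since $\Lambda$ is a continuum, $V$ is homeomorphic to $\R^2$, and $I$ is a properly embedded line in it. By the Schoenflies theorem we may identify the pair $(V,I)$ topologically with $(\R^2,\R\times\{0\})$. As $I$ misses $K$, so does one of the two half-planes, say $V'$. Every point of $V'\cup I$ is thus less than $\delta$ from $\Lambda$.

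In this identification, the part $W$ of $V'$ outside a large half-disc is open and connected, and each of its points is less than $\epsilon/3$ from $\Lambda$. Hence there is a simple polygonal arc $\beta$, lying in $W$ except for its ends $x',y'\in I$, with $|x-x'|<\epsilon/3$ and $|y-y'|<\epsilon/3$. The curve $\beta\cup[x',y']$ bounds a compact polygon $Q\subset V'\cup I$.

\smallskip
\emph{Step 3: cutting the polygon.} Take a square grid of mesh $10\delta$, with $x$ at the centre of a square. The polygon $Q$ misses $\Lambda$, but each of its points is less than $\delta$ from $\Lambda$. So we can move each grid vertex by less than $\delta$ to a point outside $Q$. Keep the grid edges straight, and make the choice generic, so that they miss the corners of $\beta$. The resulting cells have diameter less than $17\delta$, and their edges miss $[x,y]$. Since no grid vertex lies in $Q$, the grid meets $Q$ in finitely many pairwise disjoint chords with ends on $\beta$. These cut $Q$ into polygons of diameter less than $17\delta$.

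Mark on $\beta$ its ends, its corners, the ends of the chords, and enough further points that consecutive marks are less than $\epsilon/3$ apart. Triangulate each of the small polygons abstractly, with its marks as vertices. Label $x',y'$ by $x,y$, and every other mark by a point of $\Lambda$ less than $\epsilon/3$ away. The result is an $(18\delta,\epsilon)$-filling with base $[x',y']$.
\end{proof}

Lemmas \ref{fill} and \ref{planar}, together with Theorem \ref{main}, prove Theorem \ref{continua}(b) and the ``if'' part of (a).

\subsection{Obstructions}

\begin{proof}[Proof of Theorem \ref{continua}(a), ``only if'']
Let $u:\C\to\HH^3$ be proper and harmonic. Then $\Lim(u)$ is the decreasing intersection of the compact connected sets $\overline{u(\{|z|\geq R\})}$, so it is non-empty, compact and connected. Suppose that it is a single point $\xi$. Choose a closed half-space $H$ that misses $u(0)$ and whose closure in $\overline{\HH^3}$ is a neighbourhood of $\xi$. The subharmonic function $d(u,H)$ vanishes outside a compact set and is positive at $0$. This contradicts the maximum principle.
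\end{proof}

\begin{proof}[Proof of Theorem \ref{continua}(c)]
Let $Y=\varprojlim_{k\geq0}\R/2^k\mathbb Z$ be the dyadic solenoid, with projections $\theta_k:Y\to\R/2^k\mathbb Z$. Let $b_0=0$. Choose $b_1\in Y$ that is not of the form $(\theta\bmod2^k)_k$ with $\theta\in\R$; this is possible since $\theta_0^{-1}(0)$ is uncountable. Form $\Lambda$ by attaching to $Y$ disjoint arcs $A_0,A_1$, each by one end, at $b_0,b_1$. This is a one-dimensional continuum, so by the Menger--N\"obeling theorem it embeds in $S^3=\partial_\infty\HH^4$.

Let $H_0,H_1\subset\overline{\HH^4}$ be disjoint closures of half-spaces, such that $H_j$ is a neighbourhood of the free end of $A_j$ and $H_j\cap\Lambda\subset A_j$. Extend $\theta_k$ to be constant on each $A_j\cup H_j$, and then continuously to a neighbourhood $U_k$ of $\Lambda\cup H_0\cup H_1$ in $\overline{\HH^4}$. Shrinking $U_k$, we may assume that $U_k\subset U_0$, and that on $U_k$ the points $\theta_k\bmod1$ and $\theta_0$ of $\R/\mathbb Z$ are less than $\frac12$ apart.

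Suppose that $u$ is harmonic and $\Lim(u)=\Lambda$. Choose an increasing sequence $R_k>0$ with $u(\{|z|\geq R_k\})\subset U_k$. The distance from $u$ to the half-space complementary to $H_j$ is a non-constant subharmonic function on $\C$. Any such function tends to $+\infty$ along some divergent path \cite{Fug}. Hence there is a path $\alpha:\R\to\{|z|\geq R_0\}$, divergent at both ends, whose two tails are mapped by $u$ into $H_0$ and $H_1$ respectively. The function $\theta_0\circ u$ is constant on both tails. Let $\theta\in\R$ be its total increment along $\alpha$.

Given $k$, cut $\alpha$ at a point of modulus at least $R_k$ on each tail. Push the resulting compact path radially into $\{|z|\geq R_k\}$, keeping its ends fixed. The increment of $\theta_0\circ u$ along the new path is still $\theta$. The increment of $\theta_k\circ u$ is the same, since modulo $1$ the two functions stay less than $\frac12$ apart and agree at the ends. Thus $\theta_k(b_1)=\theta\bmod2^k$ for every $k$, contrary to the choice of $b_1$.
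\end{proof}

\end{document}
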